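\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[A direct proof of the Haglund--Haiman--Loehr formula]
      {A direct proof of the combinatorial formula for
       non-symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\diagram}{dg}
\newcommand{\skydg}{\diagram'}
\newcommand{\augdg}{\widehat{\diagram}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\begin{abstract}
We give a short proof of the Haglund--Haiman--Loehr formula for the
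non-symmetric Macdonald polynomials $E_{\mu}(x;q,t)$, by showing
directly that the sums over non-attacking fillings are triangular and
orthogonal.  The proof starts from the definition of $E_{\mu}$.  It
does not use the Knop--Sahi recurrence, the theory of Hecke algebras,
LLT polynomials, or the Yang--Baxter equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The non-symmetric Macdonald polynomials $E_{\mu}(x;q,t)$ of Opdam
\cite{Opdam}, Macdonald \cite{Mac} and Cherednik \cite{Cher} are
defined by two conditions, triangularity and orthogonality.  Haglund,
Haiman and Loehr \cite[Theorem~3.5.1]{HHL08} expressed them in type $A$
as sums over non-attacking fillings of a diagram, extending both their
formula in the symmetric case \cite{HHL05} and the formula of Knop and
Sahi for Jack polynomials \cite{KS}.

We know of three proofs of this theorem.  The original one verifies
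the recurrence of Knop \cite{Knop} and Sahi \cite{Sahi}, with the help
of the symmetry of LLT polynomials.  Guo and Ram \cite{GR}, building
on work of Ram and Yip \cite{RY} and Lenart \cite{Len}, compress
products of Cherednik's intertwiners into a recursion that adds one
box at a time.  Borodin and Wheeler \cite{BW} construct eigenfunctions
of the Cherednik operators from an integrable vertex model, and then
match its configurations with fillings.  Each of these proofs begins
with a description of $E_{\mu}$ supplied by the affine Hecke algebra.

Here we go straight from the fillings to the defining conditions.  We
write the weight of a filling as a product over pairs of boxes, allow
any permutation in the bottom row, and make three observations.
\begin{itemize}
\item[(1)] The boxes containing $i$ or $i+1$ form a chain in which only
neighbors interact.  By a two-term recursion along the chain,
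exchanging $i$ and $i+1$ in the bottom row acts on the generating
function by an isometry.
\item[(2)] Adding $1$ modulo $n$ to every entry also acts by an
isometry, times a scalar that records a part of $\mu$.
\item[(3)] Equal entries are far apart, which determines the leading
term.
\end{itemize}
By (1), the inner product of the generating functions for two shapes
does not depend on their common bottom row.  By (2), it must then
vanish if the shapes differ.  Together with (3), this proves the
theorem.

The closest earlier work is \cite{BW}.  The identities behind (1) and
(2) are versions of the exchange and cyclic relations proved there for
the vertex model.  Relations of this kind were tied to $E_{\mu}$ by
Kasatani and Takeyama \cite{KT}, and were verified for multiline queues
by Corteel, Mandelshtam and Williams \cite{CMW}.  Fillings with a
permuted bottom row appear in Ferreira's thesis \cite{Fer}.
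Alexandersson \cite{Ale} proved their triangularity, and deduced their
exchange relation from the LLT symmetry in \cite{HHL08}.  The rotation
of entries in (2) comes from \cite[\S 4.1]{HHL08}, and our numbering of
the boxes from \cite{GR}.  That two color classes form paths is the
idea in Shareshian and Wachs's proof of the symmetry of chromatic
quasisymmetric functions \cite{SW}; Haglund and Wilson \cite{HW}
related those functions to non-attacking fillings.  The isometries, and
the principle of deriving orthogonality from them, are standard
\cite{Cher}, \cite{Mac}.  Our contribution is the reduction of the
exchange relation to the single linear identity \eqref{e:key}, and the
resulting proof of the formula from the definition.

Definitions are collected in \S\ref{sec:defs}.  The formula is stated
and rewritten in \S\ref{sec:formula}, and proved in
\S\ref{sec:proof}.  In \S\ref{sec:comparison} we compare the argument
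with the earlier ones.  An appendix tabulates a small case on which the
steps can be checked.

\section{Notation and definitions}
\label{sec:defs}

\subsection{Non-symmetric Macdonald polynomials}
\label{subsec:E-mu}

We follow the conventions of \cite{HHL08}.  Fix $n\geq 1$, and put
$[n]=\{1,\ldots,n\}$ and $R=\QQ(q,t)[x_{1}^{\pm 1},\ldots,x_{n}^{\pm
1}]$.  Let $f\mapsto \overline{f}$ be the automorphism of $R$ that
inverts $q$, $t$ and every $x_{i}$.  Expand
\begin{equation}\label{e:Delta}
\Delta =\prod_{i<j}\prod_{k\geq 0}
\frac{(1-q^{k}x_{i}/x_{j})(1-q^{k+1}x_{j}/x_{i})}
     {(1-tq^{k}x_{i}/x_{j})(1-tq^{k+1}x_{j}/x_{i})}
\end{equation}
in powers of $q$ and $t$, so that the coefficient $[x^{\lambda}]\Delta$
lies in $\QQ[[q,t]]$ for each $\lambda\in\ZZ^{n}$.  For $f,g\in R$, set
\[
\langle f,g\rangle =[x^{0}](f\,\overline{g}\,\Delta),
\]
an element of the fraction field of $\QQ[[q,t]]$.  This is
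\emph{Cherednik's inner product}, apart from a non-zero constant
factor.  Note that $\langle cf,c'g\rangle = c\,\overline{c'}\,\langle
f,g\rangle$ for $c,c'\in\QQ(q,t)$.

The \emph{Bruhat order} on $\ZZ^{n}$ is generated by the following
relations, each of which changes only the two parts shown:
\begin{equation}\label{e:bruhat}
\begin{aligned}
(\ldots,\alpha,\ldots,\beta,\ldots)&>(\ldots,\beta,\ldots,\alpha,\ldots)
  &&\text{if $\beta>\alpha$},\\
(\ldots,\beta,\ldots,\alpha,\ldots)&>(\ldots,\alpha+1,\ldots,\beta-1,\ldots)
  &&\text{if $\beta>\alpha+1$}.
\end{aligned}
\end{equation}

\begin{defn}\label{def:E-mu}
The \emph{non-symmetric Macdonald polynomials} are the elements
$E_{\mu}\in R$, for $\mu\in\ZZ^{n}$, such that
\begin{itemize}
\item[(i)] $E_{\mu}-x^{\mu}$ is a linear combination of monomials
$x^{\lambda}$ with $\lambda<\mu$;
\item[(ii)] $\langle E_{\lambda},E_{\mu}\rangle=0$ whenever
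$\lambda\neq\mu$.
\end{itemize}
\end{defn}

The existence of such a family \cite{Cher}, \cite{Mac} is presupposed
by the statement of the formula.  We use no other result from the
literature.

\subsection{Diagrams}
\label{subsec:diagrams}

Let $\mu\in\NN^{n}$.  Its \emph{augmented diagram} $\augdg(\mu)$
consists of the boxes $(i,j)$ with $i\in[n]$ and $0\leq j\leq\mu_{i}$,
where $i$ is the column and $j$ the row.  Deleting row $0$ leaves the
\emph{column diagram} $\skydg(\mu)$.

As in \cite{GR}, we identify $(i,j)$ with the positive integer $i+nj$,
and compare boxes as integers.  This order is the reverse of the
reading order in \cite{HHL08}.  Row $0$ is now $[n]$, and the box below
$u$ is $u-n$.  Two boxes $u,v$ \emph{attack} each other if
\[
0<|u-v|<n.
\]
In coordinates, this says that they share a row, or lie in adjacent
rows with the upper box strictly to the left of the lower one.

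\subsection{Arms and legs}
\label{subsec:arm-leg}

For every positive integer $u=i+nj$, with $i\in[n]$, put
$l(u)=\mu_{i}-j$.  Then $l(u+n)=l(u)-1$, and $u\in\augdg(\mu)$ exactly
when $l(u)\geq 0$.  For every integer $u>n$, put
\begin{equation}\label{e:arm}
a(u)=|\{v : u-n<v<u,\ 0\leq l(v)\leq l(u)\}|.
\end{equation}
If $u=(i,j)\in\skydg(\mu)$, then $a(u)$ counts the boxes of
$\augdg(\mu)$ of the form $(i',j)$ with $i'<i$ and
$\mu_{i'}\leq\mu_{i}$, or $(i',j-1)$ with $i'>i$ and
$\mu_{i'}<\mu_{i}$.  So on $\skydg(\mu)$, the functions $a$ and $l$ are
the \emph{arm} and \emph{leg} lengths of \cite{HHL08}.

\section{The combinatorial formula}
\label{sec:formula}

\subsection{Fillings and their statistics}
\label{subsec:fillings}

By a \emph{filling} we always mean a map
$\sigma\colon\augdg(\mu)\to[n]$.  Its restriction to row $0$ is its
\emph{basement}.  The augmented fillings of \cite{HHL08} are those with
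basement $\id$.  A filling is \emph{non-attacking} if boxes that attack
each other have different entries; its basement is then a permutation.
We write $x^{\sigma}=\prod_{u\in\skydg(\mu)}x_{\sigma(u)}$.

The \emph{descents} and \emph{inversions} of $\sigma$ are the elements
of
\begin{align*}
\Des(\sigma)&=\{u\in\skydg(\mu):\sigma(u)>\sigma(u-n)\},\\
\Inv(\sigma)&=\{(v,u)\in\augdg(\mu)^{2}: 0<u-v<n,\ \sigma(u)>\sigma(v)\}.
\end{align*}
With $\kappa(\mu)=\sum_{u\in\skydg(\mu)}a(u)
+|\{i<j:\mu_{i}\leq\mu_{j}\}|$, the two statistics of
\cite[\S\S 3.2--3.3]{HHL08} are
\begin{equation}\label{e:stats}
\begin{aligned}
\maj(\sigma)&=\sum_{u\in\Des(\sigma)}(l(u)+1),\\
\coinv(\sigma)&=\kappa(\mu)-|\Inv(\sigma)|+\sum_{u\in\Des(\sigma)}a(u).
\end{aligned}
\end{equation}

\subsection{Example}
\label{subsec:example}

For $\mu=(0,2,1)$, here are the numbered boxes and one non-attacking
filling:
\[
\augdg(\mu)=
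\begin{array}{ccc} &8& \\ &5&6\\ \hline 1&2&3\end{array}\,,
\qquad\qquad
\sigma=
\begin{array}{ccc} &2& \\ &1&3\\ \hline 1&2&3\end{array}\,.
\]
We have $a(5)=a(8)=1$, $a(6)=0$ and $\kappa(\mu)=4$.  Box $8$ is the
only descent.  The inversions are the three pairs in row $0$ and the
pair formed by boxes $5$ and $6$.  Hence
$\maj(\sigma)=\coinv(\sigma)=1$.

\subsection{The formula}
\label{subsec:main}

\begin{thm}[Haglund--Haiman--Loehr]\label{thm:main}
For every $\mu\in\NN^{n}$,
\begin{equation}\label{e:main}
E_{\mu}(x;q,t)=\sum_{\sigma}x^{\sigma}q^{\maj(\sigma)}t^{\coinv(\sigma)}
\prod_{\substack{u\in\skydg(\mu)\\ \sigma(u)\neq\sigma(u-n)}}
\frac{1-t}{1-q^{l(u)+1}t^{a(u)+1}},
\end{equation}
where $\sigma$ runs over the non-attacking fillings of $\augdg(\mu)$
with basement $\id$.
\end{thm}

We write $C_{\mu}$ for the sum in \eqref{e:main}.

\subsection{Pair weights}
\label{subsec:pairs}

For $u>n$ put $z_{u}=q^{l(u)+1}t^{a(u)}$ and
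$\gamma_{u}=(1-t)/(1-tz_{u})$.  Given a filling $\sigma$, assign to
each pair of boxes $v<u$ in $\augdg(\mu)$ the weight $m^{<}_{vu}$,
$m^{=}_{vu}$ or $m^{>}_{vu}$, according as $\sigma(u)$ is less than,
equal to or greater than $\sigma(v)$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
       & m^{<}_{vu} & m^{=}_{vu} & m^{>}_{vu}\\ \hline
u-v<n  & 1          & 0          & t^{-1}\\
u-v=n  & \gamma_{u} & 1          & \gamma_{u}z_{u}\\
u-v>n  & 1          & 1          & 1
\end{array}
\]
Every row of this table satisfies
\begin{equation}\label{e:key}
m^{<}-m^{=}=t\,(m^{>}-m^{=}).
\end{equation}
For the middle row, this is the definition of $\gamma_{u}$.

Let $\wt(\sigma)$ be the product of all the pair weights and of the
variables $x_{\sigma(u)}$ for all $u\in\augdg(\mu)$, including those in
row $0$.  It vanishes unless $\sigma$ is non-attacking.  For $w\in
S_{n}$, define
\[
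F_{\mu}^{w}=\sum_{\text{$\sigma$ with basement $w$}}\wt(\sigma).
\]
By \eqref{e:stats}, $q^{\maj(\sigma)}t^{\coinv(\sigma)}
=t^{\kappa(\mu)}\,t^{-|\Inv(\sigma)|}\prod_{u\in\Des(\sigma)}z_{u}$.
Therefore
\begin{equation}\label{e:C-F}
x_{1}\cdots x_{n}\,C_{\mu}=t^{\kappa(\mu)}F_{\mu}^{\id}.
\end{equation}

\section{Proof of the formula}
\label{sec:proof}

\subsection{Two isometries}
\label{subsec:isometries}

Fix $1\leq i<n$, let $s_{i}$ be the transposition of $i$ and $i+1$, and
let $R^{s_{i}}\subseteq R$ be the subring of elements symmetric in
$x_{i},x_{i+1}$.  Each $f\in R$ is uniquely of the form $A+x_{i}B$ with
$A,B\in R^{s_{i}}$, namely with $B=(f-s_{i}f)/(x_{i}-x_{i+1})$.  Define
\[
T_{i}(A+x_{i}B)=tA+x_{i+1}B.
\]
This is the Demazure--Lusztig operator, in the form used in
\cite[\S 4.3]{HHL08}.  If $g=T_{i}f$, then
$f+g=(1+t)A+(x_{i}+x_{i+1})B$ lies in $R^{s_{i}}$, and
$x_{i}g=x_{i}x_{i+1}B+x_{i}\,tA$.  Hence
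\begin{equation}\label{e:T}
g=T_{i}f\quad\Longrightarrow\quad
T_{i}\bigl(x_{i}(f+g)\bigr)=x_{i+1}(f+g),\quad
T_{i}(x_{i}g)=t\,x_{i+1}f.
\end{equation}
Define also $\Phi f=f(x_{2},\ldots,x_{n},q^{-1}x_{1})$.

\begin{lemma}\label{lem:isometries}
For all $f,g\in R$, we have $\langle T_{i}f,T_{i}g\rangle=\langle
f,g\rangle=\langle\Phi f,\Phi g\rangle$.
\end{lemma}

\begin{proof}
Let $p=x_{i+1}-tx_{i}=(x_{i}+x_{i+1})-(1+t)x_{i}$.  Then
$R=R^{s_{i}}\oplus pR^{s_{i}}$, and $T_{i}$ acts on the two summands by
the scalars $t$ and $-1$.  Both satisfy $c\,\overline{c}=1$, so it is
enough to show that the summands are orthogonal, in either order.  Now
$s_{i}$ permutes the factors of $\Delta$ other than
$(1-x_{i}/x_{i+1})/(1-tx_{i}/x_{i+1})=(x_{i+1}-x_{i})/p$.  Thus
$p\Delta$ is antisymmetric in $x_{i},x_{i+1}$, and so is
$\overline{p}\Delta=-p\Delta/(tx_{i}x_{i+1})$.  Their products with
elements of $R^{s_{i}}$ therefore have constant term zero, as required.

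The map $\Phi$ permutes the monomials $q^{k}x_{i}/x_{j}$ and
$q^{k+1}x_{j}/x_{i}$ ($i<j$, $k\geq 0$) that occur in \eqref{e:Delta},
so it fixes $\Delta$.  It also commutes with $f\mapsto\overline{f}$ and
preserves constant terms.
\end{proof}

\subsection{Exchanging $i$ and $i+1$}
\label{subsec:exchange}

\begin{prop}\label{prop:exchange}
If $w^{-1}(i)<w^{-1}(i+1)$, then $F_{\mu}^{s_{i}w}=T_{i}F_{\mu}^{w}$.
\end{prop}

\begin{proof}
Sort the non-attacking fillings with basement $w$ or $s_{i}w$ into
classes, according to the set
\[
S=\sigma^{-1}(\{i,i+1\})=\{u_{1}<u_{2}<\cdots<u_{N}\}
\]
and the entries outside $S$.  We prove the identity one class at a
time.  Since $u_{1}=w^{-1}(i)$, the basement is $w$ if
$\sigma(u_{1})=i$, and $s_{i}w$ if $\sigma(u_{1})=i+1$.  An entry
outside $S$ compares in the same way with $i$ and with $i+1$.  So the
factors of $\wt(\sigma)$ that involve a box outside $S$ are constant on
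the class.  Their product lies in $R^{s_{i}}$, and we may ignore it.

Within $S$, only consecutive pairs $u_{k},u_{k+1}$ matter.  Indeed,
$u_{k+2}-u_{k}\geq n$, because three mutually attacking boxes cannot be
filled with two letters.  Thus non-consecutive elements of $S$ never
attack each other.  If two of them differ by exactly $n$, an element of
$S$ between them attacks both and forces their entries to be equal.  In
all cases, a non-consecutive pair has weight $1$.

Give each map $\sigma\colon\{u_{k},\ldots,u_{N}\}\to\{i,i+1\}$ the
weight $x_{\sigma(u_{k})}\cdots x_{\sigma(u_{N})}$ times the weights of
its consecutive pairs.  Let $f_{k}$ be the total weight of the maps
with $\sigma(u_{k})=i$, and $g_{k}$ that of the maps with
$\sigma(u_{k})=i+1$.  For $k=1$, the maps of non-zero weight are just
the restrictions of the fillings in our class, so we must show that
$g_{1}=T_{i}f_{1}$.

We prove $g_{k}=T_{i}f_{k}$ by descending induction, starting from
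$g_{N}=x_{i+1}=T_{i}x_{i}=T_{i}f_{N}$.  Let $f=f_{k+1}$ and
$g=g_{k+1}=T_{i}f$.  Let $m^{<},m^{=},m^{>}$ be the weights for the
pair $u_{k},u_{k+1}$, and put $c=m^{>}-m^{=}$.  By \eqref{e:key},
\begin{alignat*}{2}
f_{k}&=x_{i}\,(m^{=}f+m^{>}g)&&=m^{=}\,x_{i}(f+g)+c\,x_{i}g,\\
g_{k}&=x_{i+1}(m^{<}f+m^{=}g)&&=m^{=}\,x_{i+1}(f+g)+c\,t\,x_{i+1}f.
\end{alignat*}
Now \eqref{e:T} gives $g_{k}=T_{i}f_{k}$.
\end{proof}

\subsection{Rotating the entries}
\label{subsec:rotation}

Let $\pi\in S_{n}$ be the cycle $1\mapsto 2\mapsto\cdots\mapsto
n\mapsto 1$.

\begin{prop}\label{prop:rotation}
If $w(j)=n$, then $F_{\mu}^{\pi w}=q^{\mu_{j}+1}t^{e}\,\Phi
F_{\mu}^{w}$, for an integer $e=e_{j}(\mu)$.
\end{prop}

\begin{proof}
The map $\sigma\mapsto\pi\sigma$ is a bijection from fillings with
basement $w$ to fillings with basement $\pi w$.  Let
$S=\sigma^{-1}(n)$ and $\rho_{vu}=m^{>}_{vu}/m^{<}_{vu}$.  In passing
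to $\pi\sigma$, the weight of a pair $v<u$ is multiplied by $\rho_{vu}$
if only $v$ is in $S$, is divided by $\rho_{vu}$ if only $u$ is in $S$,
and is otherwise unchanged.  Consequently
\[
\wt(\pi\sigma)=\Phi\bigl(\wt(\sigma)\bigr)\prod_{u\in S}q\,r(u),
\qquad\text{where}\quad
r(u)=\frac{\prod_{v>u}\rho_{uv}}{\prod_{v<u}\rho_{vu}}
\]
and $v$ ranges over $\augdg(\mu)$.  The factors $q$ make up for the
$q^{-1}$ in $\Phi$.  Note that $r(u)$ does not depend on $\sigma$, and
that $j$ is the only element of $S$ in row $0$.  It therefore suffices
to show that $r(j)=q^{\mu_{j}}t^{e}$, and that $r(u)=q^{-1}$ for
$u\in\skydg(\mu)$.

Let $b(u)$ be the number of boxes $v\in\augdg(\mu)$ with $u-n<v<u$.
The numerator of $r(u)$ is $z_{u+n}t^{-b(u+n)}$.  This holds even when
$u$ is at the top of its column, for then $l(u+n)=-1$, $a(u+n)=0$ and
$z_{u+n}=1$.  For $u=j$ the denominator is a power of $t$, and
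$l(j+n)+1=\mu_{j}$, so $r(j)$ has the stated form.  For
$u\in\skydg(\mu)$ the denominator is $z_{u}t^{-b(u)}$, so
\[
r(u)=q^{-1}\,\frac{t^{\,b(u)-a(u)}}{t^{\,b(u+n)-a(u+n)}}.
\]
By \eqref{e:arm}, the upper exponent counts the integers $v$ with
$u-n<v<u$ and $l(v)>l(u)$.  The lower one counts those with $u<v<u+n$
and $l(v)>l(u+n)$.  These two sets correspond under $v\mapsto v+n$, so
$r(u)=q^{-1}$.
\end{proof}

\begin{cor}\label{cor:orthogonal}
If $\lambda,\mu\in\NN^{n}$ are distinct, then $\langle
C_{\lambda},C_{\mu}\rangle=0$.
\end{cor}

\begin{proof}
Put $I(w)=\langle F_{\lambda}^{w},F_{\mu}^{w}\rangle$.  For any $i$ and
$w$, Proposition~\ref{prop:exchange} applies to one of $w$ and
$s_{i}w$, so $I(s_{i}w)=I(w)$ by Lemma~\ref{lem:isometries}.  Hence $I$
is constant on $S_{n}$.  Choose $j$ with $\lambda_{j}\neq\mu_{j}$, and
$w$ with $w(j)=n$.  Proposition~\ref{prop:rotation} and
Lemma~\ref{lem:isometries} give
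\[
I(\pi w)=q^{\lambda_{j}-\mu_{j}}\,t^{e_{j}(\lambda)-e_{j}(\mu)}\,I(w),
\]
so the constant is $0$.  By \eqref{e:C-F}, $\langle
C_{\lambda},C_{\mu}\rangle=t^{\kappa(\lambda)-\kappa(\mu)}I(\id)=0$.
\end{proof}

\subsection{The leading term}
\label{subsec:leading}

For $\lambda\in\NN^{n}$, let $h(\lambda)$ be the sum of the integers in
$\augdg(\lambda)$.  Let $V_{\mu}$ be the span of the finitely many
monomials $x^{\lambda}$ with $\lambda\in\NN^{n}$ and
$h(\lambda)<h(\mu)$.

\begin{lemma}\label{lem:leading}
For $\mu\in\NN^{n}$, both $E_{\mu}$ and $C_{\mu}$ belong to
$x^{\mu}+V_{\mu}$.
\end{lemma}

\begin{proof}
Going down by a relation in \eqref{e:bruhat} keeps the parts
non-negative.  The first relation moves some boxes to the left within
their rows, and the second moves some boxes to the next lower row.
Both decrease $h$, which proves the assertion for $E_{\mu}$.

Let $\sigma$ be a filling in \eqref{e:main}, with
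$x^{\sigma}=x^{\lambda}$.  The entry $i$ occupies $\lambda_{i}+1$
boxes.  The first is box $i$, and any two are at least $n$ apart, so
they are at least $i,i+n,\ldots,i+\lambda_{i}n$ respectively.  Summing
over $i$ gives $h(\mu)\geq h(\lambda)$, with equality only for the
filling $\sigma_{0}$ that has $i$ throughout column $i$, for every $i$.

The term of $\sigma_{0}$ is
$x^{\mu}t^{\kappa(\mu)-|\Inv(\sigma_{0})|}$.  Its inversions are the
pairs of boxes in a common row, and two columns $i<j$ contain
$\min(\mu_{i},\mu_{j})+1$ of these.  The same two columns contribute to
$\sum a(u)$ the amount $\mu_{i}$ if $\mu_{i}\leq\mu_{j}$, and
$\mu_{j}+1$ if $\mu_{i}>\mu_{j}$.  In either case they contribute
$\min(\mu_{i},\mu_{j})+1$ to $\kappa(\mu)$.  So the term is $x^{\mu}$.
\end{proof}

\subsection{Conclusion of the proof}
\label{subsec:conclusion}

By Lemma~\ref{lem:leading}, the $E_{\lambda}$ with $\lambda\in\NN^{n}$
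and $h(\lambda)<h(\mu)$ form a basis of $V_{\mu}$, and so do the
$C_{\lambda}$.  Definition~\ref{def:E-mu}(ii) and
Corollary~\ref{cor:orthogonal} then give $\langle
E_{\mu},V_{\mu}\rangle=\langle C_{\mu},V_{\mu}\rangle=0$.  Thus
$E_{\mu}-C_{\mu}$ is an element of $V_{\mu}$ orthogonal to $V_{\mu}$.

The Gram matrix of the monomial basis of $V_{\mu}$ has entries $\langle
x^{\lambda},x^{\nu}\rangle=[x^{\nu-\lambda}]\Delta\in\QQ[[q,t]]$.  At
$q=t=0$ we have $\Delta=\prod_{i<j}(1-x_{i}/x_{j})$, and the matrix
becomes unitriangular in lexicographic order.  Its determinant is
therefore non-zero.  Hence $E_{\mu}=C_{\mu}$, and
Theorem~\ref{thm:main} is proved.\qed

\section{Comparison with earlier proofs}
\label{sec:comparison}

\subsection{Permuted basements and eigenvalue equations}
\label{subsec:consequences}

The proofs in \cite{BW} and \cite{GR} also cover the permuted basement
polynomials of \cite{Fer} and \cite{Ale}.  So does ours, and it
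produces Cherednik's eigenvalue equations as well.

\begin{cor}\label{cor:consequences}
If $w=s_{i_{1}}\cdots s_{i_{k}}$ is a reduced factorization, then
\begin{equation}\label{e:basement}
x_{1}\cdots x_{n}\,T_{i_{1}}\cdots T_{i_{k}}E_{\mu}
=t^{\kappa(\mu)}F_{\mu}^{w}.
\end{equation}
Moreover, for each $j\in[n]$,
\begin{equation}\label{e:eigen}
T_{1}\cdots T_{j-1}E_{\mu}
=q^{\mu_{j}}t^{e_{j}(\mu)}\,\Phi\,T_{n-1}\cdots T_{j}E_{\mu}.
\end{equation}
\end{cor}

\begin{proof}
We may replace $E_{\mu}$ by $C_{\mu}$.  Then \eqref{e:basement} follows
from \eqref{e:C-F} and Proposition~\ref{prop:exchange}.  For
\eqref{e:eigen}, apply Proposition~\ref{prop:rotation} to
$w=s_{n-1}\cdots s_{j}$, for which $\pi w=s_{1}\cdots s_{j-1}$.
\end{proof}

Some authors define $E_{\mu}$ by the eigenvalue equations and the
condition $[x^{\mu}]E_{\mu}=1$.  From that starting point the inner
product can be dropped altogether.  The proof then consists of
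Propositions \ref{prop:exchange} and \ref{prop:rotation}, the part of
Lemma~\ref{lem:leading} about $C_{\mu}$, and the value
\[
e_{j}(\mu)=|\{i<j:\mu_{i}\leq\mu_{j}\}|-|\{i>j:\mu_{i}\geq\mu_{j}\}|,
\]
which is read off from $r(j)=z_{j+n}t^{\,j-1-b(j+n)}$.

\subsection{The steps that are avoided}
\label{subsec:avoided}

The proofs in \cite{HHL08} and \cite{GR} are inductions on $\mu$.  They
rest on the intertwiner formula, and hence on the commutation relations
and eigenvalues of the Cherednik operators.  In addition, \cite{HHL08}
needs inversion triples, signed fillings and the symmetry of LLT
polynomials, while \cite{GR} needs the compression of products of
intertwiners, followed by a translation of roots and lengths of
permutations into arms, legs and triples.  In \S\ref{sec:proof} the
shape of a filling never changes, so none of these steps arises.  We do
not even use the braid relations among the $T_{i}$.

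The proof in \cite{BW} also keeps the shape fixed.  It requires a
vertex model with infinite-dimensional state spaces, the Yang--Baxter
equation, the evaluation of a trace, and a matching of weights between
path configurations and fillings.  All of these are replaced by the
recursion in Proposition~\ref{prop:exchange}, which acts on the
fillings themselves.

The proof also separates the roles of the ingredients of
\eqref{e:main}.  The exchange relation holds for arbitrary values of
the $z_{u}$, provided that $\gamma_{u}=(1-t)/(1-tz_{u})$.  This
accounts for the rational factors.  The arms and legs enter the
orthogonality argument only through the rotation, where they make
$r(u)=q^{-1}$ for every box above row $0$.

\section*{Appendix: table of $F_{\mu}^{w}$ for $\mu=(0,1,0)$}

Here $\augdg(\mu)=\{1,2,3,5\}$, $\kappa(\mu)=3$, $z_{5}=qt$ and
$\gamma=\gamma_{5}=(1-t)/(1-qt^{2})$.  Permutations are written in
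one-line notation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l@{\qquad\qquad}c|l}
w & F_{\mu}^{w}/x_{1}x_{2}x_{3} & w & F_{\mu}^{w}/x_{1}x_{2}x_{3}\\ \hline
123 & t^{-3}(x_{2}+\gamma x_{1})  & 132 & t^{-3}(x_{3}+t\gamma x_{1})\\
231 & t^{-2}(x_{3}+\gamma x_{2})  & 213 & t^{-2}(x_{1}+qt\gamma x_{2})\\
312 & t^{-1}(x_{1}+q\gamma x_{3}) & 321 & t^{-1}(x_{2}+qt\gamma x_{3})
\end{array}
\]
Each half of the table is an orbit of $w\mapsto\pi w$.  The scalars in
Proposition~\ref{prop:rotation} are $qt^{-2}$, $q^{2}t$ and $qt$ for
$j=1,2,3$.  The first entry gives $E_{(0,1,0)}=x_{2}+\gamma x_{1}$, in
agreement with the table in \cite{HHL08}.

\begin{thebibliography}{99}

\bibitem{Ale}
P.~Alexandersson, \emph{Non-symmetric Macdonald polynomials and
Demazure--Lusztig operators}, S\'em. Lothar. Combin. \textbf{76}
(2019), Art.~B76d; arXiv:1602.05153.

\bibitem{BW}
A.~Borodin and M.~Wheeler, \emph{Nonsymmetric Macdonald polynomials via
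integrable vertex models}, Trans. Amer. Math. Soc. \textbf{375} (2022),
8353--8397; arXiv:1904.06804.

\bibitem{Cher}
I.~Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat.
Math. Res. Notices (1995), no.~10, 483--515.

\bibitem{CMW}
S.~Corteel, O.~Mandelshtam and L.~Williams, \emph{From multiline queues
to Macdonald polynomials via the exclusion process}, Amer. J. Math.
\textbf{144} (2022), 395--436; arXiv:1811.01024.

\bibitem{Fer}
J.~Ferreira, \emph{Row-strict quasisymmetric Schur functions,
characterizations of Demazure atoms, and permuted basement nonsymmetric
Macdonald polynomials}, Ph.D. thesis, University of California, Davis,
2011; arXiv:1303.3619.

\bibitem{GR}
W.~Guo and A.~Ram, \emph{Comparing formulas for type $GL_{n}$ Macdonald
polynomials}, Algebr. Comb. \textbf{5} (2022), 849--883;
arXiv:2104.02942.

\bibitem{HHL05}
J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for
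Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005),
735--761.

\bibitem{HHL08}
J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for
nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130}
(2008), 359--383.

\bibitem{HW}
J.~Haglund and A.~T. Wilson, \emph{Macdonald polynomials and chromatic
quasisymmetric functions}, Electron. J. Combin. \textbf{27} (2020),
no.~3, Paper 3.37.

\bibitem{KT}
M.~Kasatani and Y.~Takeyama, \emph{The quantum Knizhnik--Zamolodchikov
equation and non-symmetric Macdonald polynomials}, Funkcial. Ekvac.
\textbf{50} (2007), 491--509.

\bibitem{Knop}
F.~Knop, \emph{Integrality of two variable Kostka functions}, J. Reine
Angew. Math. \textbf{482} (1997), 177--189.

\bibitem{KS}
F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for
Jack polynomials}, Invent. Math. \textbf{128} (1997), 9--22.

\bibitem{Len}
C.~Lenart, \emph{On combinatorial formulas for Macdonald polynomials},
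Adv. Math. \textbf{220} (2009), 324--340; arXiv:0804.4716.

\bibitem{Mac}
I.~G. Macdonald, \emph{Affine Hecke algebras and orthogonal
polynomials}, S\'eminaire Bourbaki, Exp.~797, Ast\'erisque \textbf{237}
(1996), 189--207.

\bibitem{Opdam}
E.~M. Opdam, \emph{Harmonic analysis for certain representations of
graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem{RY}
A.~Ram and M.~Yip, \emph{A combinatorial formula for Macdonald
polynomials}, Adv. Math. \textbf{226} (2011), 309--331.

\bibitem{Sahi}
S.~Sahi, \emph{Interpolation, integrality, and a generalization of
Macdonald's polynomials}, Internat. Math. Res. Notices (1996), no.~10,
457--471.

\bibitem{SW}
J.~Shareshian and M.~L. Wachs, \emph{Chromatic quasisymmetric
functions}, Adv. Math. \textbf{295} (2016), 497--551.

\end{thebibliography}

\end{document}
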